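\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Tight Inapproximability and Quasi-Polynomial Algorithms for Parallel Task
Scheduling and Strip Packing with Precedence Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the polynomial-time approximability of Parallel Task Scheduling with
precedence constraints, $Pm|size_j,prec|C_{\max}$, for every fixed number $m\ge2$ of
machines. Running the jobs one at a time is an $m$-approximation. We prove that, under
the Satisfiability Hypothesis, no polynomial or pseudo-polynomial algorithm has ratio
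$m-\eps$, even for chains. In contrast, we give an algorithm with ratio below
$\min\{m,3\}$ and running time $n^{O(\log n)}$. This running time is almost optimal,
since every ratio below $m$ requires time $n^{(\log n)^{1-o(1)}}$. Under a hypothesis
of Bazzi and Norouzi-Fard, the ratio of the algorithm is also optimal for $m\le4$. For
Strip Packing with precedence constraints in a strip of width $m$, we obtain the same
threshold $m$ and a quasi-polynomial $12$-approximation.
\end{abstract}

\section{Introduction}
An instance of Parallel Task Scheduling with precedence constraints consists of $m$
machines and a set $J$ of $n$ jobs with a partial order $\prec$. A job $j$ runs without
interruption for $p(j)\in\mathbb N$ time units and occupies $q(j)\le m$ machines. We
call $p(j)$ its \emph{length} and $q(j)$ its \emph{size}. A schedule assigns start times
$\sigma(j)\ge0$ such that the running jobs always have total size at most $m$, and
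$i\prec j$ implies $\sigma(i)+p(i)\le\sigma(j)$. We want to minimize the makespan
$\max_j\sigma(j)+p(j)$. For constant $m$, the problem is written
$Pm|size_j,prec|C_{\max}$, or $Pm|size_j,chains|C_{\max}$ if $\prec$ is a disjoint union
of chains.

In Strip Packing with precedence constraints, job $j$ is a rectangle of width $q(j)$ and
height $p(j)$. The rectangles are placed without overlap or rotation in a strip of width
$m$. If $i\prec j$, the top of $i$ must not be higher than the bottom of $j$. We want
to minimize the height of the packing. This is the scheduling problem with contiguous
machines.

Let $N:=\sum_jp(j)$. Running one job at a time gives makespan $N\le m\cdot\OPT$ in both
problems. The question of this paper is how much computation is needed to do better.

\paragraph*{Related Work}
\subparagraph*{Parallel Task Scheduling:}
Du and Leung \cite{DL89} studied both independent jobs and chains. Independent jobs on
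a fixed number of machines are now well understood. There is a pseudo-polynomial
algorithm for $m\le3$, and the problem is strongly NP-hard for $m\ge5$ \cite{DL89}.
Henning, Jansen, Rau and Schmarje \cite{HJRS17}, whose paper is our starting point,
proved strong NP-hardness for $m=4$. A polynomial time approximation scheme exists for
every fixed $m$ \cite{ABKM02,JP02}.

For chains, Du and Leung proved strong NP-hardness already for $m=2$. If all sizes are
one, list scheduling has ratio $2-1/m$ for every order \cite{Gra66}. For arbitrary
sizes, no deterministic online algorithm beats the ratio $m$ \cite{FKST98}. Offline,
there is an $O(\log n)$-approximation \cite{ABI09,DHK18}, and there is an approximation
scheme for orders of bounded width \cite{GKM14}. Recently, Jansen and Ohnesorge
\cite{JO26} obtained the ratio $2-1/m+\eps$ for monotone moldable jobs on a fixed number
of machines. In that model, the algorithm chooses the sizes. They also proved that the
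ratio $2-\eps$ is NP-hard when $m$ is part of the input. For prescribed sizes and fixed
$m$, we know of no published ratio independent of $m$ and $n$, and of no published lower
bound that excludes one.

\subparagraph*{Strip Packing:}
Without precedence constraints, the pseudo-polynomial approximation threshold is $5/4$.
The lower bound is from \cite{HJRS17} and the algorithm is due to Jansen and Rau
\cite{JR19}. With precedence constraints, Augustine, Banerjee and Irani \cite{ABI09}
gave an $O(\log n)$-approximation. They also showed that the area and the longest chain
can both underestimate the optimum by a factor $\Omega(\log n)$.

\subparagraph*{Techniques:}
Chains that alternate between long narrow jobs and short wide jobs appear in
\cite{ABI09}. Geometrically growing lengths are used for shop scheduling by Feige and
Scheideler \cite{FS02} and by Mastrolilli and Svensson \cite{MS11}. Ma et al.\
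\cite{Ma26} combine them with linear tests for projection games, for flow shops with
many machines. Our tests use Feige's multi-prover systems \cite{Fei98} and noise in the
spirit of H{\aa}stad \cite{Has01}. Groups of square-root size are familiar from birthday
repetition \cite{AIM14}. Our algorithm describes states by antichains, as is usual for
orders of bounded width \cite{GKM14}. Its analysis pauses an optimal schedule to run
list scheduling, a device that also appears in \cite{JO26}.

\paragraph*{New Results}
The \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt \cite{SH90} states that
there is no $\gamma>0$ for which satisfiability of CNF formulas $\varphi$ can be decided
in time $2^{O(|\varphi|^{1-\gamma})}$. It is equivalent to the so-called Weak ETH and is
not affected by the recent refutation of the Exponential Time Hypothesis \cite{MIT26}.
Our main result says that the trivial algorithm is optimal.

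\begin{theorem}\label{thm:hard}
Let $m\ge2$, $\eps>0$ and $0\le\beta<1$. Under SH, no algorithm with running time
$N^{O((\log N)^\beta)}$ approximates $Pm|size_j,chains|C_{\max}$ within $m-\eps$, even if
all sizes are $1$ or $m$.
\end{theorem}

The case $\beta=0$ covers all pseudo-polynomial algorithms. At $\beta=1$, the ratio drops
to an absolute constant. Define
\[
\rho_m:=1+\frac{m-1}{\lfloor m/2\rfloor+1}.
\]
Then $\rho_2=3/2$, $\rho_3=\rho_4=2$, and $\rho_m<\min\{m,3\}$ for all $m\ge2$.

\begin{theorem}\label{thm:alg}
For $m\ge2$ and $0<\eps\le1$, a $(\rho_m+\eps)$-approximation for
$Pm|size_j,prec|C_{\max}$ can be computed in time $n^{O(m^3\eps^{-1}\log(n/\eps))}$, plus
a polynomial in the input length.
\end{theorem}

In particular, Theorem~\ref{thm:hard} cannot be strengthened to NP-hardness unless NP has
quasi-polynomial algorithms. Our third result limits what such algorithms can achieve.
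Let $h_m$ be the maximum of $\sum_b1/\lfloor m/q_b\rfloor$ over all lists of positive
integers $q_b$ with sum at most $m-1$.

\begin{theorem}\label{thm:qp}
Under the layered graph hypothesis of Bazzi and Norouzi-Fard \cite{BN15}, stated in
Section~\ref{sec:qp}, it is NP-hard to approximate $Pm|size_j,prec|C_{\max}$ within
$1+h_m-\eps$ for all $m\ge2$ and $\eps>0$. We have $1+h_m=\rho_m$ for $m\le4$, and
$1+h_m>2.69$ for large $m$.
\end{theorem}

Finally, the first two results carry over to contiguous machines.

\begin{theorem}\label{thm:strip}
Theorem~\ref{thm:hard} also holds for Strip Packing with precedence constraints in a
strip of width $m$. For every fixed $m$, this problem has a $12$-approximation with
running time $n^{O(\log n)}$, plus a polynomial in the input length.
\end{theorem}

\paragraph*{Notation}
We write $[a]=\{1,\dots,a\}$. The \emph{work} of a job is $p(j)q(j)$. A job is
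\emph{wide} if it has size $m$ and \emph{narrow} otherwise. The \emph{overlap} of two
jobs in a schedule is the amount of time during which both run. The overlap of a set of
pairs of jobs is the sum of their overlaps.

\paragraph*{Organization of this Paper}
Section~\ref{sec:chains} derives Theorem~\ref{thm:hard} from the hardness of an
agreement problem, which we prove in Section~\ref{sec:agree}. Section~\ref{sec:alg}
contains the algorithm and can be read independently. Sections~\ref{sec:qp}
and~\ref{sec:strip} prove Theorems~\ref{thm:qp} and~\ref{thm:strip}.

\section{Hardness of Scheduling Chains of Parallel Tasks}\label{sec:chains}
We build chains that can run side by side only where they spell the same letter. The
position reached in a chain encodes a vector, and the letters are answers to tests on
this vector. To obtain the factor $m$, almost every position of every chain must be
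useful in a Yes-instance, although the reduction does not know a solution. We achieve
this with a problem whose solutions are invariant under a common translation.

An \emph{agreement instance} has a set $U$ of \emph{players}, a dimension $d$, and a
nonempty list $\T$ of \emph{tests}. A test $\tau$ consists of $m$ distinct players, one
linear map $A_\tau:\F^d\to\F^r$, and a vector $b_{\tau,u}\in\F^r$ for each of its players
$u$. If $u$ holds the vector $x$, its \emph{answer} to $\tau$ is $A_\tau x+b_{\tau,u}$.
An \emph{assignment} gives each player $u$ a vector $x_u\in\F^d$. A test is
\emph{unanimous} if all its $m$ answers are equal, and it has a \emph{tie} if at least
two are equal. Adding the same vector to all $x_u$ changes neither property.

\begin{lemma}\label{lem:agree}
Let $m\ge2$, $C:=160m^2$ and $\eta>0$. From a CNF formula $\varphi$, one can compute in
polynomial time an agreement instance and an integer $k$ with $r=O(1)$, $|U|\le mk$ and
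$k\le d\le|\varphi|^{1/2+o(1)}$, such that the following holds.
\begin{enumerate}
\item[(a)] Each player is in at least $|\T|/(Ck)$ tests. Any two players share at most
$C|\T|/k^2$ tests.
\item[(b)] If $\varphi$ is satisfiable, some assignment makes at least $(1-\eta)|\T|$
tests unanimous.
\item[(c)] If $\varphi$ is unsatisfiable, every assignment has a tie in at most
$\eta|\T|$ tests.
\end{enumerate}
\end{lemma}

\paragraph*{Construction}
Fix small constants $\xi,\alpha>0$. Put $R:=\lceil9C^3m/\xi\rceil$ and
$\eta:=\xi/(mR^3)$, and apply Lemma~\ref{lem:agree}. Let $B:=\lceil d/\xi\rceil$ and
$G:=\lceil mk/\xi\rceil$.

A \emph{letter} is a pair of a test and a possible answer. There are polynomially many
letters. We give each letter $\lambda$ a set $\Gamma(\lambda)\subseteq[L]$ of
\emph{colors}. All these sets have the same size $\ell$, and
\begin{equation}\label{eq:exp}
\Bigl|\bigcup_{\lambda\in S}\Gamma(\lambda)\Bigr|\ge(1-\xi)\ell|S|
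\qquad\text{for every set $S$ of at most $3mk$ letters.}
\end{equation}
The explicit expanders of Guruswami, Umans and Vadhan \cite{GUV09} provide such sets in
polynomial time, with $L\le k^{1+\alpha}(\log|\varphi|)^{O(1)}$. (If a letter has
repeated neighbors, tag each neighbor with the index of its edge. This multiplies $L$ by
the polylogarithmic degree $\ell$.)

We create one chain for each player in four steps.
\begin{itemize}
\item A \emph{unit} of color $c$ consists of $G^{L-c}$ repetitions of a narrow job of
size $1$ and length $G^c$, followed by a wide job of length $1$.
\item A \emph{piece} with letter $\lambda$ consists of one unit of each color in
$\Gamma(\lambda)$, in increasing order.
\item The \emph{row} of player $u$ for $x\in\F^d$ has one piece for each test $\tau$ that
contains $u$, in the order of $\T$. Its letter is $(\tau,A_\tau x+b_{\tau,u})$.
\item The \emph{chain} of $u$ has one row for each index $a\in\{0,\dots,B-1\}^d$, in
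lexicographic order. The row with index $a$ is the row for $a\bmod2$.
\end{itemize}
The narrow work of a unit is $G^L$, and that of a piece is $\Lambda:=\ell G^L$. The total
narrow work is
\[
W:=B^d\,m|\T|\Lambda .
\]
The wide jobs have total length at most $W/G\le\xi W$. Hence $N\le2W$ and
\begin{equation}\label{eq:size}
\log N=O(d\log B+L\log G+\log|\varphi|)\le|\varphi|^{(1+\alpha)/2+o(1)}.
\end{equation}
The instance can be written down in time polynomial in $N$ and $|\varphi|$.

\paragraph*{Assignment to Schedule}
\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $\OPT\le(1/m+3\xi)W$.
\end{lemma}
\begin{proof}
Any $m$ pieces with the same letter can run in \emph{lockstep}: we run their next narrow
jobs side by side, then their next wide jobs one after the other, and repeat.

Take the assignment from Lemma~\ref{lem:agree}(b) and regard each $x_u$ as an integer
vector in $\{0,1\}^d$. There is one stage for each $t\in\{0,\dots,B-2\}^d$, in
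lexicographic order. In stage $t$, chain $u$ processes its row with index $t+x_u$. These
indices increase from stage to stage. All other rows are processed one job at a time,
before, between or after the stages.

Within a stage, we go through the tests in order. When we reach $\tau$, the next piece in
each of its $m$ chains belongs to $\tau$. The answers in these pieces are those of the
assignment, all shifted by $A_\tau(t\bmod 2)$. If $\tau$ is unanimous, we run the pieces
in lockstep. Otherwise, we run them one after the other.

A fraction of at least $(1-1/B)^d(1-\eta)\ge1-2\xi$ of the narrow work is done in
lockstep. Adding the remaining narrow work and the wide jobs gives the bound.
\end{proof}

\paragraph*{Schedule to Assignment}
Now let $\varphi$ be unsatisfiable, and fix any schedule. If $z\ge1$ narrow jobs run at
some time, then $z-\binom z2\le1$. Integrating over time gives
\begin{equation}\label{eq:overlap}
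\text{makespan}\ \ge\ W-(\text{overlap of all pairs of narrow jobs}).
\end{equation}
Each narrow job inherits a color from its unit and a letter from its piece. We bound the
overlap in three steps.

\begin{lemma}\label{lem:color}
The pairs of narrow jobs with different colors have overlap at most $\xi W$.
\end{lemma}
\begin{proof}
No wide job runs while a narrow job $j$ is running. Any two narrow jobs of a chain are
separated by a wide job, so $j$ overlaps at most one narrow job of each chain. A job of
smaller color has length at most $p(j)/G$. The overlap of $j$ with all such jobs is
therefore at most $mk\,p(j)/G\le\xi p(j)$. We sum over $j$.
\end{proof}

For the other two steps, we cut the time axis into \emph{windows}. A piece or row is
\emph{touched} in a window if a positive amount of its narrow work is done there. In each
chain, all touched pieces except the first and the last have their entire narrow work in
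the window. The same holds for rows.

\begin{lemma}\label{lem:letter}
The pairs of narrow jobs with equal colors and different letters have overlap at most
$6m\xi W$.
\end{lemma}
\begin{proof}
Use windows with narrow work $mk\Lambda$ each, where the last one may have less. Since
$B^d\ge k$, we have $W\ge mk\Lambda$, so there are at most $2W/(mk\Lambda)$ windows.

Fix a window. It touches at most $mk+2|U|\le3mk$ pieces. Let $y_\lambda$ be the number of
touched pieces with letter $\lambda$, and let $S_t:=\{\lambda:y_\lambda\ge t\}$. For each
color $c$ in use, choose as its \emph{owner} a letter that maximizes $y_\lambda$ subject
to $c\in\Gamma(\lambda)$. Call a unit of a touched piece \emph{foreign} if its letter
does not own its color. By \eqref{eq:exp}, the number of foreign units is
\[
\ell\sum_\lambda y_\lambda-\sum_c\max_{\lambda:\,c\in\Gamma(\lambda)}y_\lambda
=\sum_{t\ge1}\Bigl(\ell|S_t|-\Bigl|\bigcup_{\lambda\in S_t}\Gamma(\lambda)\Bigr|\Bigr)
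\le\xi\ell\sum_{t\ge1}|S_t|\le3\xi mk\ell .
\]
Their narrow work is at most $3\xi mk\Lambda$. Every pair in question that overlaps in
the window contains a job of a foreign unit. At any time, this job runs with fewer than
$m$ others. So the window contributes at most $3m\xi\cdot mk\Lambda$.
\end{proof}

\begin{lemma}\label{lem:same}
The pairs of narrow jobs with equal letters have overlap at most $2\xi W$.
\end{lemma}
\begin{proof}
Use $B^d$ windows with narrow work $W_0:=m|\T|\Lambda$ each, and fix one of them. Let
chain $u$ do narrow work $w_u$ and touch $y_u$ rows in this window. By
Lemma~\ref{lem:agree}(a), a row has narrow work at least $|\T|\Lambda/(Ck)$. Hence
\[
\sum_uy_u\le\sum_u\Bigl(2+\frac{Ck\,w_u}{|\T|\Lambda}\Bigr)\le3Cmk .
\]
Call $u$ \emph{heavy} if $y_u>R$ and \emph{light} otherwise. At most $3Cmk/R$ players are
heavy.

Jobs with equal letters in the chains of $u$ and $v$ belong to a test $\tau$ that
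contains both players. Chain $v$ touches at most $y_v$ pieces of $\tau$. So the triple
$(u,v,\tau)$ contributes at most $y_v\Lambda$. The total contribution of all triples with
heavy $u$ is at most
\[
\frac{3Cmk}{R}\cdot\frac{C|\T|}{k^2}\cdot\sum_vy_v\Lambda
\le\frac{9C^3m}{R}\,W_0\le\xi W_0 .
\]

Call a test \emph{hit} if two of its light players touch pieces of this test with equal
letters. Define a random assignment as follows. Each light player that touches a row
independently picks one of its touched rows uniformly at random and takes the vector of
that row. All other players take the zero vector. A hit test has a tie with probability
at least $1/R^2$. By Lemma~\ref{lem:agree}(c), at most $R^2\eta|\T|$ tests are hit. The
pairs of light players therefore contribute at most
$R^2\eta|\T|\binom m2R\Lambda\le mR^3\eta W_0=\xi W_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
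By \eqref{eq:overlap} and Lemmas~\ref{lem:color}--\ref{lem:same}, an unsatisfiable
formula gives $\OPT\ge(1-(6m+3)\xi)W$. Choose $\xi$ so small that
$(m-\eps)(1/m+3\xi)<1-(6m+3)\xi$. By Lemma~\ref{lem:yes}, an $(m-\eps)$-approximation
then decides whether $\varphi$ is satisfiable. By \eqref{eq:size}, this takes time
\[
2^{O((\log N)^{1+\beta})}\le2^{|\varphi|^{(1+\alpha)(1+\beta)/2+o(1)}} .
\]
For small $\alpha$ we have $(1+\alpha)(1+\beta)/2<1$, which contradicts SH.
\end{proof}

\section{Hardness of Agreement}\label{sec:agree}
We now prove Lemma~\ref{lem:agree}. A \emph{projection game} is a bipartite multigraph
$(X,Y,E)$ with label sets $\Sigma$ for $X$ and $\Sigma'$ for $Y$, and with a map
$\pi_e:\Sigma\to\Sigma'$ for each edge. A labeling satisfies $e$ if $\pi_e$ maps the label
of its end in $X$ to the label of its end in $Y$. We use the following theorem of
Moshkovitz and Raz \cite{MR10}; see also \cite{Mos15}. For each fixed $\delta>0$, a
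formula $\varphi$ can be turned in polynomial time into a projection game on a biregular
graph of size $|\varphi|^{1+o(1)}$, with label sets of constant size. If $\varphi$ is
satisfiable, some labeling satisfies all edges. Otherwise, no labeling satisfies more than
a $\delta$-fraction of them.

The idea is to store the labels sparsely in the vectors of the players. Two players who
tie will then have almost equal vectors, and their labels can be read off as differences
from a common reference vector.

\paragraph*{Construction}
Let $\kappa:=20m^2$ and $\zeta:=1/\lceil4m/\eta\rceil$. Choose positive constants
$\nu,\theta,s,w,\delta$ in this order, with $s$ and $w$ integers, such that
\begin{equation}\label{eq:const}
(1-\theta)^s+\sqrt{\kappa\nu}+2m\sqrt{3\kappa\theta/\nu}
+\frac{2(1-\zeta)^w+w^2\delta}{\nu}\le\frac{\eta}{m^2}.
\end{equation}
Let $c:=\lceil32m(m+s)/\eta\rceil$. Take the projection game for $\delta$. By forming a
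disjoint union of constantly many such games, we may assume $|X|\ge16c$. The elements of
$V:=X\times[c]$ are called \emph{copies}. Choose powers of two $k$ and $D$ with
\[
k\le\sqrt{|V|}<2k\qquad\text{and}\qquad c|V|\le kD<2c|V| .
\]
Then $\max\{c,k\}\le D\le|V|$. The players are $U:=[m]\times[k]$, and
$\{i\}\times[k]$ is \emph{part} $i$. We set $d:=D|\Sigma|$ and split each $x\in\F^d$ into
\emph{blocks} $x[1],\dots,x[D]\in\F^\Sigma$. A \emph{cell} is a pair of a player and a
block index.

For each $i\in[m]$, we will fix functions $g_i:V\to[k]$ and $f_i:V\to[D]$. We say that the
copy $v$ \emph{occupies} the $m$ cells $((i,g_i(v)),f_i(v))$. A random test is generated
by the following independent choices.
\begin{itemize}
\item Choose uniformly a vertex $y\in Y$, edges $e_1,\dots,e_m$ at $y$, and numbers
$a_1,\dots,a_m\in[c]$. Let $v_i$ be copy number $a_i$ of the end of $e_i$ in $X$. Put
$u_i:=(i,g_i(v_i))$ and $j_i:=f_i(v_i)$.
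\item Choose $j_{m+1},\dots,j_{m+s}\in[D]$ uniformly.
\item Choose a uniform function $\Sigma\to[1/\zeta]$, and let $Z$ be the preimage of $1$.
\end{itemize}
The players of the test are $u_1,\dots,u_m$. Extend each $\pi_e$ to the linear map
$\F^\Sigma\to\F^{\Sigma'}$ that acts as $\pi_e$ on unit vectors. If $u_i$ holds $x$, its
answer has four components:
\begin{enumerate}
\item[(A1)] the vector $\sum_{l=1}^m\pi_{e_l}(x[j_l])$;
\item[(A2)] for each $l\le m$, the sum of the entries of $x[j_l]$, plus $1$ if $l=i$;
\item[(A3)] for each $l\le m$, the block $x[j_l]$ with its entries outside $Z$ set to zero;
\item[(A4)] for each $l>m$, the block $x[j_l]$.
\end{enumerate}
The answer has constant length, and its linear part does not depend on $i$. Let $\T_0$ be
the list of all outcomes of these choices. It has polynomial length, and by regularity
all outcomes are equally likely.

A test is \emph{clean} if, for all $i\in[m]$, the cell $(u_i,j_i)$ is occupied only by
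$v_i$, and no cell $(u_i,j_l)$ with $l\in[m+s]\setminus\{i\}$ is occupied. For a random
variable $\omega$, let $\mathrm{col}(\omega):=\sum_z\Pr[\omega=z]^2$.

\begin{lemma}\label{lem:hash}
In polynomial time, we can find functions $g_i,f_i$ such that at most an
$\eta/4$-fraction of $\T_0$ is not clean, and
\begin{equation}\label{eq:col}
\sum_{i\ne l}\mathrm{col}(u_i,u_l)\le\frac{\kappa}{k^2},\qquad
\sum_{i\ne l}\mathrm{col}(u_i,j_l)\le\frac{\kappa}{kD},
\end{equation}
where $i$ and $l$ range over $[m]$.
\end{lemma}
\begin{proof}
Draw the $2m$ functions independently from pairwise independent families of polynomial
size. Fix the choices of a test. A given copy $v\ne v_i$ occupies $(u_i,j_l)$ with
probability $1/(kD)$. If $l\ne i$, then $v_i$ occupies this cell with probability $1/D$.
So the test is not clean with probability at most
$m(m+s)\bigl(|V|/(kD)+1/D\bigr)\le2m(m+s)/c\le\eta/16$.

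Now take two independent tests, and let $i\ne l$. They have the same $v_i$ with
probability $1/|V|$. They have the same $v_i$ and the same $v_l$ with probability at most
$1/(c|V|)$. Distinguishing which of the two copies coincide, we get
\begin{align*}
\mathbb E\,\mathrm{col}(u_i,u_l)&\le\frac1{k^2}+\frac2{k|V|}+\frac1{c|V|}\le\frac4{k^2},\\
\mathbb E\,\mathrm{col}(u_i,j_l)&\le\frac1{kD}+\frac1{D|V|}+\frac1{k|V|}+\frac1{c|V|}
\le\frac5{kD}.
\end{align*}
By Markov's inequality, each of the three requirements fails with probability at most
$1/4$. We try all members of the families and check the requirements.
\end{proof}

By \eqref{eq:col} and the Cauchy--Schwarz inequality, the following holds for distinct
$i,l\in[m]$ and all $z>0$.
\begin{itemize}
\item[$(*)$] A set of at most $zk^2$ pairs of players contains $(u_i,u_l)$ with
probability at most $\sqrt{\kappa z}$. A set of at most $zkD$ cells contains $(u_i,j_l)$
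with probability at most $\sqrt{\kappa z}$.
\end{itemize}

\paragraph*{Labeling to Assignment}
Suppose a labeling satisfies all edges. Each copy inherits the label of its vertex. Let
$x_u[j]$ be the sum of the unit vectors of the labels of all copies that occupy $(u,j)$.
Consider a clean test in which $Z$ avoids the labels of $v_1,\dots,v_m$. In (A1), each of
its players answers the unit vector of the label of $y$. All other components are zero.
So the fraction of $\T_0$ that is not unanimous is at most $\eta/4+m\zeta\le\eta/2$.

\paragraph*{Assignment to Labeling}
\begin{lemma}\label{lem:sound}
If $\varphi$ is unsatisfiable, every assignment has a tie in at most an $\eta/2$-fraction
of $\T_0$.
\end{lemma}
\begin{proof}
We show that the probability of equal answers of $u_1$ and $u_2$ is at most the left side
of \eqref{eq:const}. The same argument applies to every other pair of parts.

The \emph{distance} of two players is the fraction of block indices at which their
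vectors differ. They are \emph{close} if their distance is at most $\theta$. A player of
part~1 is \emph{lonely} if it is close to fewer than $\nu k$ players of part~2. Among the
players of part~1 that are not lonely, choose a maximal set of \emph{centers} with
pairwise distances greater than $2\theta$. No player is close to two centers, so there
are at most $1/\nu$ centers. A cell $(u,j)$ is \emph{deviant} if $x_u[j]\ne x_o[j]$ for
some center $o$ at distance at most $3\theta$ from $u$. Each part has at most
$3\theta kD/\nu$ deviant cells.

We first exclude three events.
\begin{itemize}
\item The players $u_1$ and $u_2$ are not close but agree in (A4). This has probability
at most $(1-\theta)^s$.
\item They are close and $u_1$ is lonely. By $(*)$, this has probability at most
$\sqrt{\kappa\nu}$.
\item A cell $(u_i,j_l)$ with $i\in\{1,2\}$ and $l\in[m]\setminus\{i\}$ is deviant. By
$(*)$, this has probability at most $2m\sqrt{3\kappa\theta/\nu}$.
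\end{itemize}
Suppose that none of these events occurs and that the two answers are equal. By
maximality, some center $o$ is within distance $2\theta$ of $u_1$, and hence within
distance $3\theta$ of $u_2$. Thus $x_{u_i}[j_l]=x_o[j_l]$ for $i\in\{1,2\}$ and
$l\in[m]\setminus\{i\}$. For $v\in V$, define
\[
z_i^o(v):=x_{(i,g_i(v))}[f_i(v)]+x_o[f_i(v)]\in\F^\Sigma ,
\]
and write $z_i:=z_i^o(v_i)$. The vector $x_{u_1}+x_{u_2}$ equals $z_1$ in block $j_1$,
equals $z_2$ in block $j_2$, and is zero in the blocks $j_3,\dots,j_m$. So (A1) gives
$\pi_{e_1}(z_1)=\pi_{e_2}(z_2)$. By (A2), the vector $z_1$ has odd weight. Its projection
then has odd weight too and is nonzero. Together with (A3), this yields:
\begin{itemize}
\item[(E)] Both $z_1$ and $z_2$ vanish on $Z$, and their supports contain labels
$\lambda_1$ and $\lambda_2$ with $\pi_{e_1}(\lambda_1)=\pi_{e_2}(\lambda_2)$.
\end{itemize}

It remains to bound the probability of (E) for a fixed center $o$. The set $Z$ is
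independent of $v_1$ and $v_2$. So the probability that (E) holds and $z_1$ or $z_2$ has
weight greater than $w$ is at most $2(1-\zeta)^w$. Let $\psi$ be the probability that (E)
holds and both weights are at most $w$.

We label all vertices of the game independently. A vertex of $X$ picks a random one of
its copies $v$ and a random label from the support of $z_1^o(v)$. A vertex of $Y$ picks a
random incident edge $e$, a random copy $v$ of the other end of $e$, and a random label
from the support of $z_2^o(v)$, and applies $\pi_e$ to it. If a support is empty, the
label is arbitrary. A random edge is satisfied with probability at least $\psi/w^2$.
Hence $\psi\le w^2\delta$. Summing over the centers gives the last term of
\eqref{eq:const}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:agree}]
Delete all tests containing two players that share more than $4\kappa|\T_0|/k^2$ tests.
By the first inequality of \eqref{eq:col}, this deletes at most a quarter of $\T_0$.
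Then, as long as some player is in fewer than $|\T_0|/(4mk)$ remaining tests, delete this
player and its tests. This deletes at most another quarter. The remaining list $\T$ has
$|\T|\ge|\T_0|/2$, so it satisfies (a) with $C=8\kappa$. The two error fractions $\eta/2$
at most double, which gives (b) and (c). Finally,
$k\le d=O(\sqrt{|V|})\le|\varphi|^{1/2+o(1)}$.
\end{proof}

\section{Scheduling in Quasi-Polynomial Time}\label{sec:alg}
We now prove Theorem~\ref{thm:alg}. Whenever many similar jobs can be started, we process
them greedily, which keeps more than half of the machines busy most of the time. In all
other situations we try every possibility. The main point is that only
quasi-polynomially many such situations can arise.

\paragraph*{Rounding}
Let $\eps':=\eps/5$ and $\Delta:=\eps'\max_jp(j)/n$. Replace each $p(j)$ by
$\lceil p(j)/\Delta\rceil\le P:=\lceil n/\eps'\rceil$. A schedule for the new lengths,
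scaled by $\Delta$, is feasible for the old lengths.

Conversely, the new instance has a schedule $\sigma^*$ with integer start times and a
makespan $T$ such that $\Delta T\le(1+\eps')\OPT$. To see this, take an optimal schedule
and order $i$ before $j$ whenever $i$ ends no later than $j$ starts. With the new
lengths, start every job as early as this order allows. After scaling, every chain of the
order has grown by at most $n\Delta\le\eps'\OPT$. Jobs that now run together overlapped
pairwise in the optimal schedule. Hence they ran at a common time there, and their total
size is at most $m$.

From now on, we use the new lengths. The \emph{class} of $j$ is
$\lfloor\log_2p(j)\rfloor$. There are at most $H:=\lfloor\log_2P\rfloor+1$ classes. Let
$K:=\lceil2m/\eps'\rceil$ and $\mu:=\lfloor m/2\rfloor+1$.

\paragraph*{The State Graph}
A \emph{state} $s$ records which jobs have been started, which of them are still running,
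and the remaining time $r(j)\in[P]$ of each running job. Let $f(s)$ be the number of free
machines. An unstarted job is \emph{available} if all its predecessors have finished. A
state is \emph{crowded} if there are $K$ available jobs with a common class and a common
size $q\le f(s)$. Otherwise it is \emph{calm}.

In a crowded state, we select $K$ such jobs by a fixed rule and \emph{flush} them. That
is, we let time pass and start one of the selected jobs whenever $q$ machines are free.
No other job is started. The flush ends when all selected jobs have finished. A flush
ends with at least as many free machines as it began with.

In a calm state, there are two kinds of moves. A \emph{start} begins an available job of
size at most $f(s)$ and takes no time. The state stays calm. A \emph{tick} is allowed if
some job is running. It lets one time unit pass and is followed by flushes until the state
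is calm again.

Let $s_0$ be the calm state obtained from the empty state by flushes. The \emph{state
graph} consists of the calm states reachable from $s_0$. Its arcs are the moves, weighted
by the time that passes. The algorithm explores this graph and returns the schedule given
by the initial flushes and a shortest path to the state in which all jobs have finished.

\begin{lemma}\label{lem:states}
The state graph has $n^{O(m^3\eps^{-1}\log(n/\eps))}$ vertices.
\end{lemma}
\begin{proof}
Consider a path $s_0,\dots,s_t$, and let $\phi:=f(s_t)$. Call a job \emph{large} if its
size exceeds $\phi$. If $\phi=m$, there are no large jobs. Otherwise, since $f(s_0)=m$,
there is a last index $a$ with $f(s_a)>\phi$. Only a start can decrease $f$, so the move
from $s_a$ starts some job $j$.

No large job is started after $j$. Indeed, for $b>a$, a start in $s_b$ has size at most
$f(s_b)\le\phi$, and a job flushed between $s_b$ and $s_{b+1}$ has size at most
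$f(s_{b+1})\le\phi$. Thus $s_a$ and $j$ determine the set of unstarted large jobs in
$s_t$.

Let $A$ be the set of available jobs in $s_t$ that are not large. Since $s_t$ is calm,
$|A|\le mKH$. A minimal unstarted job is large, lies in $A$, or has a running predecessor.
Hence the unstarted jobs are exactly the unstarted large jobs, the jobs of $A$, and all
successors of these jobs or of running jobs.

So $s_t$ is determined by $s_a$ and $j$ (if $\phi<m$), the set $A$, and the running jobs
with their remaining times. Apart from $s_a$, there are at most
$M:=n(n+1)^{mKH}(nP+1)^m$ possibilities. Let $N_\phi$ be the number of vertices with at
least $\phi$ free machines. Then $N_m\le M$ and $N_\phi\le(M+1)N_{\phi+1}$. Therefore
$N_0\le(M+1)^{m+1}$.
\end{proof}

Each vertex has at most $n+1$ outgoing arcs, and each arc can be computed in polynomial
time. So Lemma~\ref{lem:states} gives the claimed running time.

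\paragraph*{Schedule to Path}
\begin{lemma}\label{lem:flush}
If work $w$ is done during a flush, the flush takes time at most $w(1/\mu+2/K)$.
\end{lemma}
\begin{proof}
Let the selected jobs have size $q$ and class $i$. Until the last of them starts, fewer
than $q$ machines are free. The other running jobs occupy at most $m-q$ machines, so a
selected job is running throughout this period. Hence at least
$\max\{q,m-q+1\}\ge\mu$ machines are busy, and the period lasts at most $w/\mu$. The rest
of the flush takes time less than $2^{i+1}\le2w/K$, because $w\ge K2^i$.
\end{proof}

\begin{lemma}\label{lem:path}
The algorithm returns a schedule with makespan at most $(\rho_m+\eps')T$.
\end{lemma}
\begin{proof}
We construct a path that stays ahead of $\sigma^*$. For each $t=0,\dots,T$, it reaches a
calm state with the following properties.
\begin{enumerate}
\item[(i)] Every job with $\sigma^*(j)<t$ has been started.
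\item[(ii)] Every running job satisfies $\sigma^*(j)\le t$ and
$r(j)\le\sigma^*(j)+p(j)-t$.
\end{enumerate}
Both hold in $s_0$ for $t=0$. Suppose they hold for some $t<T$. We start the unstarted
jobs with $\sigma^*(j)=t$ one by one. Their predecessors have been started by (i) and are
not running by (ii), so these jobs are available. They also fit, because they and all
running jobs are executed during $[t,t+1)$ in $\sigma^*$. Afterwards, we make one tick if
some job is running. The subsequent flushes only reduce remaining times and leave no new
job running. So (i) and (ii) hold for $t+1$. For $t=T$, they imply that all jobs have
finished.

Let $T_1\le T$ be the number of ticks. Each tick does at least one unit of work, and the
total work is at most $mT$. By Lemma~\ref{lem:flush} and $1/\mu+2/K\le1$, the makespan is
at most
\[
T_1+(mT-T_1)\Bigl(\frac1\mu+\frac2K\Bigr)
\le T+(m-1)T\Bigl(\frac1\mu+\frac2K\Bigr)\le(\rho_m+\eps')T. \qedhere
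\]
\end{proof}

Since $(1+\eps')(\rho_m+\eps')\le\rho_m+\eps$, Theorem~\ref{thm:alg} follows.

\section{Hardness for Quasi-Polynomial Algorithms}\label{sec:qp}
The hypothesis of Bazzi and Norouzi-Fard \cite{BN15} concerns graphs with layers
$V_1,\dots,V_K$ of $z$ vertices each, where all edges join consecutive layers. It states
that, for all constants $\delta>0$ and $K,Q\ge2$, it is NP-hard to distinguish the
following cases.
\begin{description}
\item[Yes:] Each $V_i$ has a partition into sets $V_{i,1},\dots,V_{i,Q}$ of size at least
$(1-\delta)z/Q$ such that every edge between $V_{i,a}$ and $V_{i+1,b}$ has $a\le b$.
\item[No:] Any two sets of at least $\delta z$ vertices in consecutive layers are joined
by an edge.
\end{description}
A property of this kind is proved in \cite{JO26}. We keep the above form as an explicit
assumption, and use it only for Theorem~\ref{thm:qp}. We may assume that $z$ exceeds any
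given constant.

\paragraph*{Construction}
Let $q_1,\dots,q_t$ attain $h_m$. Take a large constant $L$ and a small $\delta>0$. Put
$K:=Lt$, $Q:=\lceil K/\delta\rceil$ and $G:=L(t+1)(Kz+1)$. We use units as in
Section~\ref{sec:chains}, with these values of $G$ and $L$.

Assign the pairs $(c,b)\in[L]\times[t]$ bijectively to the layers. Each vertex in the
layer of $(c,b)$ becomes a unit of color $c$ whose narrow jobs have size $q_b$. For each
edge, the unit in the earlier layer precedes the unit in the later layer. We add an
independent \emph{main chain} with $z$ rounds. Each round contains one unit of each color,
in increasing order, with narrow jobs of size~1.

The narrow jobs of the main chain have total length $F:=LzG^L$. All narrow jobs together
have length $(t+1)F$, so the wide jobs have total length at most $(t+1)F/G\le F/L$.

\paragraph*{Partition to Schedule}
In the Yes-case, we process $V_{i,a}$ in stage $i+a-1$. This respects the edges. In each
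of the stages $K,\dots,Q$, all layers are active, and we run
$\lfloor(1-\delta)z/Q\rfloor$ rounds of the main chain. Each of its units runs in lockstep
with one unit from each of the $t$ layers of the same color. They fit because
$1+\sum_bq_b\le m$. All other units run alone.

For $z\ge Q/\delta$, at least $(1-3\delta)z$ units of every layer run in lockstep. So the
makespan is at most $(1+3\delta t+1/L)F$.

\paragraph*{Schedules in the No-Case}
Fix a schedule. Let $T_0:=0$, and let $T_i$ be the first time at which fewer than
$\delta z$ units of layer $i$ are unfinished. At least $\delta z$ units of layer $i$ end
at time $T_i$ or later. Hence fewer than $\delta z$ units of layer $i+1$ start before
$T_i$. It follows that at least $(1-2\delta)z$ units of layer $i$ run entirely within
$[T_{i-1},T_i]$. We call these units \emph{regular}.

These intervals have disjoint interiors, and at most $\lfloor m/q_b\rfloor$ jobs of size
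$q_b$ run at once. So the narrow jobs of regular units cover at least $(1-2\delta)h_mF$
time. The narrow jobs of the main chain cover time $F$. We bound the time covered by both.

For jobs of different colors, we use the proof of Lemma~\ref{lem:color}. The jobs form
$Kz+1$ chains of units, so this overlap is at most $(Kz+1)(t+1)F/G=F/L$.

For jobs of equal colors, note that all regular units in $[T_{i-1},T_i]$ have the same
color. If the main chain does narrow work $w_i$ in this interval, at most $w_i/L+G^L$ of
it has that color. The sum over $i$ is at most $F/L+KG^L\le2F/L$ for $z\ge K$.

The makespan is therefore at least $(1+(1-2\delta)h_m-3/L)F$. The instance has polynomial
size. Choosing $L$ large and $\delta$ small proves the hardness claim of
Theorem~\ref{thm:qp}.

Direct inspection gives $h_2=1/2$ and $h_3=h_4=1$. For large $m$, the four sizes
$\lfloor m/a\rfloor+1$ with $a\in\{2,3,7,43\}$ have sum at most $m-1$. They give
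$h_m\ge1+\frac12+\frac16+\frac1{42}>1.69$. This completes the proof.

\section{Consequences for Strip Packing}\label{sec:strip}
We now prove Theorem~\ref{thm:strip}. Every packing gives a schedule whose makespan is
the height of the packing. If all sizes are $1$ or $m$, every schedule also gives a
packing, because each job uses one machine or all of them. So the instances of
Section~\ref{sec:chains} prove the lower bound.

For the upper bound, compute a $3$-approximate schedule with Theorem~\ref{thm:alg}.
Stretch it by the factor $4$, so that job $j$ has a time interval of length $4p(j)$.
Choose $i$ with $p(j)\le2^i<2p(j)$. The stretched interval contains an interval
$I_j=[a2^i,(a+1)2^i)$ with integer $a$. Any two such intervals are nested or disjoint.

Sort the jobs by nonincreasing $|I_j|$. Place the bottom of rectangle $j$ at the start of
$I_j$. Its distance from the left border is the total width of all earlier jobs whose
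intervals contain $I_j$. These jobs run together with $j$ in the stretched schedule, so
$j$ fits into the strip. If an earlier job $j'$ has $I_{j'}\supseteq I_j$, then $j'$ and
all jobs counted for $j'$ are counted for $j$. Thus $j$ lies to the right of $j'$, and no
rectangles overlap. The precedence constraints hold because each rectangle stays inside
its stretched interval. The height is at most $12$ times the optimal makespan, and hence
at most $12$ times the optimal height.

\section{Conclusion}
Under SH, the best polynomial or pseudo-polynomial approximation ratio for Parallel Task
Scheduling and for Strip Packing with precedence constraints is exactly $m$, for every
fixed $m\ge2$. Time $n^{O(\log n)}$ suffices for a ratio independent of $m$, and almost
this much time is necessary for any ratio below $m$.

We have not determined the best quasi-polynomial ratio for $m\ge5$. Under SH and the
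hypothesis of Section~\ref{sec:qp}, it lies between $1+h_m$ and $\rho_m$ for scheduling,
and so between $2.69$ and $3$ for large $m$. It is also open whether the polynomial-time
lower bound already follows from $\mathrm{FPT}\ne\mathrm W[1]$.

\end{document}
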